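\documentclass{lmcs}
\usepackage{amssymb,stmaryrd,hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\out}{\operatorname{\mathsf{out}}}
\newcommand{\nxt}{\operatorname{\mathsf{next}}}
\newcommand{\run}{\operatorname{\mathsf{run}}}
\newcommand{\step}{\operatorname{\mathsf{step}}}
\newcommand{\sol}{\operatorname{\mathsf{sol}}}
\newcommand{\sh}{\operatorname{\mathsf{sh}}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\To}{\Rightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bt}[1]{\lfloor #1\rfloor}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title[Complete Laws for Higher-Order Recursion]{Complete Laws for Higher-Order Recursion:\\ B\"ohm Trees over Elgot Monads}
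\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete Elgot monads axiomatize iteration with effects, and coinductive resumptions are their free extensions by first-order operations. We prove the corresponding result for recursion at all higher and recursive types. Our models are Cartesian closed categories with small products and a Conway operator that is uniform for maps which begin by calling their argument. We show that every ranked complete Elgot monad on many-sorted sets has a free model of this kind. Its morphisms are effectful B\"ohm trees, and its first-order part is exactly the given monad. No order or continuity is assumed. Consequently, higher-order recursion is conservative over complete Elgot iteration, and the laws are complete for the $\lambda Y$-calculus: they imply precisely the equations valid in all continuous models. This extends the completeness theorem of iteration theory to higher types. Both conservativity and completeness fail for the finitary versions of the laws.
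\end{abstract}

\maketitle

\section{Introduction}

The equational theory of iteration is well understood. The Conway laws and uniformity imply every equation between first-order loops that holds for least fixpoints in domains, and two loops are equal precisely when they unfold to the same tree~\cite{BE93,SP00}. \emph{Complete Elgot monads}~\cite{AMV10,GRSJ18} impose these laws on a computational effect~$\BBT$, allowing infinite systems of equations. Goncharov, Rauch, Schr\"oder and Jakob~\cite{GRSJ18} have found the right notion of tree for this setting: the coinductive resumptions
\[
  T_\Sigma X=\nu\gamma.\,T(X+\Sigma\gamma)
\]
form the free complete Elgot monad extending $\BBT$ by the operations~$\Sigma$. In their conclusion they point out that handling these operations by iteration produces a \emph{recursion} operator, whose theory lies beyond their first-order framework.

Two questions arise on passing from iteration to higher-order recursion. Which laws are \emph{complete} for recursion, as the Elgot laws are for iteration? And which effects \emph{support} recursion with these laws? The usual semantics of recursion assumes an order and takes least fixpoints. This excludes the motivating examples of~\cite{GRSJ18}, such as processes modulo bisimilarity, in which iteration is not given by least fixpoints.

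We answer both questions. A \emph{recursion category} is a Cartesian closed category with small products and a fixpoint operator that satisfies the Conway laws and is uniform for \emph{head-strict} maps. In the simplest case, these are the maps
\[
  u\;\longmapsto\;\lambda b.\,u(k(u,b)),
\]
which call $u$ at once and may use $u$ again in the argument. This law is a special case of Plotkin's uniformity axiom for strict maps. For a complete Elgot monad $\BBT$ with a rank, on sets or many-sorted sets, we define a category $\BB(\BBT)$ of \emph{$\BBT$-B\"ohm trees}. These are coinductive resumptions whose operations are calls to variables of arbitrary, possibly recursive, type. Our main results are the following.
\begin{itemize}
\item $\BB(\BBT)$ is a recursion category whose first-order part is $\BBT$, with its given iteration operator (Theorem~\ref{thm:rec}).
\item $\BB(\BBT)$ is the \emph{free} recursion category over $\BBT$, with recursive types interpreted as minimal invariants (Theorem~\ref{thm:free}).
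\item Two $\lambda Y$-terms are equal in all recursion categories iff they are equal in all continuous models iff they have the same B\"ohm tree (Corollary~\ref{cor:complete}).
\end{itemize}
The first two statements are the higher-order counterparts of the two main theorems of~\cite{GRSJ18}. To our knowledge, the third is the first completeness theorem for the Conway and uniformity laws at higher types. It is necessarily infinitary, because B\"ohm tree equality is not recursively enumerable~\cite{XS26}. On the way, we derive computational adequacy from the laws alone (Theorem~\ref{thm:adequacy}).

Sections~\ref{sec:ex1} and~\ref{sec:ex2} give two examples. Section~\ref{sec:prelim} contains two lemmas on iteration, and Section~\ref{sec:cat} introduces recursion categories. We construct $\BB(\BBT)$ in Sections~\ref{sec:trees} and~\ref{sec:rec}, and prove its universal property in Section~\ref{sec:free}. Section~\ref{sec:cons} derives the consequences and shows that the hypotheses are needed. Sections~\ref{sec:related} and~\ref{sec:concl} discuss earlier work and open questions.

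\section{Example: Recursion by Handling}\label{sec:ex1}

Let $\Sigma X=a\times X^b$ describe calls to a procedure with arguments in~$a$ and results in~$b$. A recursive definition of this procedure is a map $f\colon a\to T_\Sigma b$, and its solution should be a map $a\to Tb$.

Take a base type $o$, and let $\Theta$ consist of $a$ variables of type $o^b\To o$. The $\BBT$-B\"ohm trees in the variables $\Theta$ and a set $Y$ of variables of type $o$ will be precisely the elements of $T_\Sigma Y$. Hence $f$ is an endomorphism of $\Theta$ in $\BB(\BBT)$, and the global elements of $\Theta$ are the maps $a\to Tb$. Theorem~\ref{thm:rec} therefore supplies a solution, subject to all our laws, and it does so equally for procedures that take procedures as arguments. One may take, for instance, $TX=\nu\gamma.\,\mathcal P_{\omega_1}(X+\mathit{Act}\times\gamma)$, the monad of countably branching processes modulo strong bisimilarity.

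\section{Example: Implementing Recursion by a Stack}\label{sec:ex2}

Given a binary operation $f$, compare the recursive definition on the left with the infinite first-order system on the right:
\[
  N(x)=f(N(N(x)),x),\qquad\qquad Z_0=x,\quad Z_{n+1}=f(Z_{n+2},Z_n).
\]
The second is a loop that counts the pending calls of the first. In domains, $N(x)=Z_1$ is proved by comparing finite approximations. The two sides have the same B\"ohm tree, so by Theorem~\ref{thm:free} the equation holds in every recursion category, whether or not it has a notion of approximation. The map $N\mapsto(N^{n+1}(x))_{n\in\Nat}$ that relates the two definitions is head-strict, and uses $N$ more than once.

\section{Preliminaries}\label{sec:prelim}

We fix a set $S$ of \emph{sorts} and work with monads $\BBT=(T,\eta,(-)^\star)$ on $\Set^S$. Sets to which $T$ is applied are tacitly $S$-sorted, and maps between them preserve sorts.

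\begin{defi}\textbf{(Complete Elgot monads)}
A \emph{complete Elgot monad}~\cite{GRSJ18} assigns to each $f\colon X\to T(Y+X)$ a map $f^\dagger\colon X\to TY$, subject to
\begin{itemize}
\item \emph{fixpoint:} $[\eta,f^\dagger]^\star f=f^\dagger$;
\item \emph{naturality:} $g^\star f^\dagger=([(T\inl)g,\eta\inr]^\star f)^\dagger$;
\item \emph{codiagonal:} $(T[\id,\inr]\,g)^\dagger=g^{\dagger\dagger}$;
\item \emph{uniformity:} $fh=T(\id+h)\,g$ implies $f^\dagger h=g^\dagger$.
\end{itemize}
A \emph{morphism} of complete Elgot monads is a monad morphism that preserves iteration.
\end{defi}

These laws imply \emph{dinaturality},
\[
  ([\eta\inl,h]^\star g)^\dagger=[\eta,([\eta\inl,g]^\star h)^\dagger]^\star g,
\]
and the \emph{Beki\'c identity}, by which a system may be solved by eliminating one block of unknowns and then solving for the others~\cite[Lemma~5.2, Proposition~5.4]{GRSJ18}. From now on, $\BBT$ is a complete Elgot monad that has a \emph{rank}, i.e.\ preserves $\kappa$-filtered colimits for some regular cardinal~$\kappa$.

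A \emph{machine} is a set $Q=N+X$ of \emph{final} states $N$ and \emph{active} states $X$, with a map $\nxt\colon X\to TQ$. Its \emph{run} is $\run=[\eta,\nxt^\dagger]\colon Q\to TN$. By dinaturality with $g=\eta$,
\begin{equation}\label{eq:step}
  \run=\step^\dagger,\qquad\text{where}\quad \step=[\eta\inl,(T\inr)\nxt]\colon Q\to T(N+Q).
\end{equation}
A \emph{simulation} $h\colon Q'\to Q$ of machines is a map that preserves final states and for which every active state $q$ of $Q'$ is of one of two kinds:
\begin{itemize}
\item \emph{exact:} $hq$ is active and $\nxt(hq)=Th(\nxt' q)$;
\item \emph{silent:} $\nxt' q=\eta(dq)$ for a state $dq$ such that $h(dq)=hq$.
\end{itemize}
We also require that there is no infinite sequence $q,dq,d^2q,\dots$ of silent states.

\begin{lem}[Simulation]\label{lem:sim}
Every simulation satisfies $\run h=(Th)\run'$.
\end{lem}
\begin{proof}
Let $eq$ be the first state among $q,dq,\dots$ that is not silent. Define $g\colon Q'\to T((N'+Q')+Q')$ by $gq=\eta\inr(dq)$ for silent $q$, and $gq=T\inl(\step' q)$ otherwise. Then $T[\id,\inr]\,g=\step'$. Finitely many applications of the fixpoint law give $g^\dagger q=\step'(eq)$. By codiagonal, $\run'=(\step' e)^\dagger$. Since
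\[
  \step h=\step h\,e=T(h+h)\step' e,
\]
the claim follows by uniformity and naturality.
\end{proof}

\begin{lem}[Grouping]\label{lem:group}
Let $X=X_0+X_1$, and let $\run_1\colon Q\to T(N+X_0)$ be the run obtained by declaring the states in $X_0$ final. Then replacing $\nxt$ by
\[
  \nxt' q=[\eta,\nxt]^\star(\run_1 q)\qquad(q\in X)
\]
does not change the run.
\end{lem}
\begin{proof}
Define $g\colon X\to T(Q+X)$ as $(T\inl)\nxt$ on $X_0$ and as $T(\inl+\id)\nxt$ on $X_1$. Then $T[\id,\inr]\,g=\nxt$, so by codiagonal it suffices to show $g^\dagger=\nxt'$. On $X_0$ this is the fixpoint law. Eliminating $X_0$ by the Beki\'c identity leaves on $X_1$ the system $[(T\inl)[\eta,\nxt],\eta\inr]^\star\nxt$. By naturality, its solution is $[\eta,\nxt]^\star\run_1$.
\end{proof}

\section{Recursion Categories}\label{sec:cat}

We use the $\lambda$-calculus with set-indexed tuples as notation for morphisms in a Cartesian closed category with small products. A morphism $h\colon Z\times A\to B$ is \emph{head-strict} if
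\[
  A=\prod_{i\in I}(A_i\To C_i),\qquad B=\prod_{j\in J}(B_j\To C_{\pi j}),\qquad
  h(z,u)_j=\lambda b.\,u_{\pi j}(k_j(z,u,b))
\]
for some function $\pi\colon J\to I$ and morphisms $k_j\colon Z\times A\times B_j\to A_{\pi j}$.

\begin{defi}\textbf{(Recursion categories)}\label{def:rec}
A \emph{recursion category} is a locally small Cartesian closed category with small products, equipped with an operator that sends $f\colon Z\times A\to A$ to $f^\dagger\colon Z\to A$. We write $f^\dagger(z)=\mu u.\,f(z,u)$, or $\mu f$ if there is no parameter. The following laws are required, in the presence of arbitrary parameters $z$:
\begin{itemize}
\item \emph{fixpoint:} $f(\mu u.\,f(u))=\mu u.\,f(u)$;
\item \emph{naturality:} $\mu$ commutes with substitution for the parameters;
\item \emph{dinaturality:} $\mu u.\,f(g(u))=f(\mu v.\,g(f(v)))$;
\item \emph{codiagonal:} $\mu u.\,\mu v.\,f(u,v)=\mu u.\,f(u,u)$;
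\item \emph{uniformity:} if $h$ is head-strict and $h(z,f(z,u))=g(z,h(z,u))$, then $h(z,f^\dagger z)=g^\dagger z$.
\end{itemize}
\end{defi}

The first four are the \emph{Conway laws}, and they imply the Beki\'c identity~\cite{BE93,SP00}. By dinaturality, the operator is invariant under isomorphisms, so the choice of products and exponentials does not matter. Uniformity along $w\mapsto w\,c$, with $c$ as a parameter, gives the \emph{abstraction law}
\begin{equation}\label{eq:abs}
  \mu w.\,\lambda c.\,f(c,w\,c)=\lambda c.\,\mu u.\,f(c,u).
\end{equation}

\begin{exa}\label{ex:cont}
A \emph{continuous model} is a Cartesian closed category with small products whose structure is enriched over $\omega$-cpos, and whose hom-sets have least elements preserved by precomposition. Pointed domains and continuous maps are the standard instance. Least fixpoints satisfy the Conway laws and \emph{Plotkin's axiom}, which is uniformity for all $h$ with $h(z,\bot)=\bot$~\cite{BE96,SP00}. Head-strict maps have this property, so continuous models are recursion categories.
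\end{exa}

Let $R=(R_s)_{s\in S}$ be objects of a recursion category $\BD$. For an $S$-sorted set $X$, let $R^X$ be the product with one factor $R_s$ for each element of sort~$s$. Then
\[
  (K_RX)_s=\BD(R^X,R_s)
\]
defines a monad $\mathbb K_R$, whose Kleisli morphisms $X\to K_RY$ are the morphisms $R^Y\to R^X$. The fixpoint operator makes $\mathbb K_R$ a complete Elgot monad. The first three Elgot laws are the laws of the same names, and uniformity holds because reindexing maps $R^X\to R^Z$ are head-strict. We call $\mathbb K_R$ the \emph{first-order part} of $\BD$ at~$R$.

\section{Effectful B\"ohm Trees}\label{sec:trees}

A \emph{type} is a tree, not necessarily well-founded, in which every node is labelled by a sort and has a set-indexed family of children. A \emph{context} is a set-indexed family of types, whose indices are called \emph{variables}. Every type thus has the form $\Delta\To s$, where $s$ is the label of the root and $\Delta$ is the context of its immediate subtrees. We write $A_x=(\Delta_x\To s_x)$ for the type of a variable~$x$, and $\Gamma+\Delta$ for the disjoint union of contexts, with $\Gamma+\emptyset=\Gamma$. An $S$-sorted set is regarded as a context in which all $\Delta_x$ are empty.

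Given a family $P$ of $S$-sorted sets $P(\Gamma)$ indexed by contexts, put
\begin{gather*}
  P(\Gamma;\Delta\To s)=P(\Gamma+\Delta)_s,\qquad P(\Gamma;\Theta)=\prod_{y\in\Theta}P(\Gamma;A_y),\\
  \Sigma P(\Gamma)_s=\{(x,c)\mid x\in\Gamma,\ s_x=s,\ c\in P(\Gamma;\Delta_x)\}.
\end{gather*}
A \emph{coalgebra} is such a family with maps $\out\colon P(\Gamma)\to T(\Sigma P(\Gamma))$.

\begin{defi}\textbf{(B\"ohm trees)}
The family $B$ of \emph{$\BBT$-B\"ohm trees} is the final coalgebra. The image in $B$ of an element of a coalgebra is its \emph{behaviour}. For $n\in\Sigma B(\Gamma)$ we write $\hat n=\out^{-1}(\eta\,n)$.
\end{defi}

A B\"ohm tree performs an effect and then calls a variable, with B\"ohm trees as arguments.

\begin{rem}[Size]
Every set of contexts lies in a set that is closed under $+$ and under passing from $\Gamma$ to the $\Delta_x$ for $x\in\Gamma$. Each construction below takes place over a sufficiently large set of this kind. The final coalgebra then exists because $T\Sigma$ is accessible~\cite{AR94}. The set $B(\Gamma)$ depends only on the contexts reachable from $\Gamma$. Enlarging the set of contexts embeds our machines into larger ones, which does not affect their runs, by Lemma~\ref{lem:sim}.
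\end{rem}

\begin{thm}\label{thm:ccc}
There is a Cartesian closed category $\BB(\BBT)$ with small products whose objects are the contexts and whose morphisms $\Gamma\to\Theta$ are the elements of $B(\Gamma;\Theta)$. Products are disjoint unions, and $\Delta\To s$ is the exponential of $s$ by $\Delta$. For $n=(x,c)$, the tree $\hat n$ is the application $x(c)$. For $b\in B(\Theta)$ and $f\colon\Gamma\to\Theta$,
\begin{equation}\label{eq:alg}
  \out(b\circ f)=\bigl(n\mapsto\out(\hat n\circ f)\bigr)^\star(\out b).
\end{equation}
\end{thm}

Substituting B\"ohm trees into each other can trigger infinitely many effects before the next free variable is called, so composition has to be defined by iteration. We use an environment machine for this purpose. The key fact is that evaluating parts of a program in advance does not change its behaviour (Lemma~\ref{lem:nest}).

Regard each $b\in B(\Theta;A)$ as a first-order operation symbol of arity $\Theta$ and result type~$A$. A \emph{closure} in context $\Gamma$ is a term over these symbols and the variables of $\Gamma$, not necessarily well-founded. So a closure is a variable or has the form $b(\theta)$. We write $\Cl(\Gamma;\Theta)$ for the set of $\Theta$-indexed tuples of closures, $\id$ for the tuple of all variables, $V[\rho]$ for substitution, and $\bar b$ for $b(\id)$. Notation for closures extends to tuples componentwise, and weakening is left implicit.

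The machine $Q(\Gamma)$ has
\begin{itemize}
\item final states $x\cdot U$, where $x\in\Gamma$ and $U\in\Cl(\Gamma;\Delta_x)$;
\item active states $\st{b,\rho}$, where $b\in B(\Theta)$ and $\rho\in\Cl(\Gamma;\Theta)$.
\end{itemize}
We extend application to all closures, and substitution to states, by
\[
  b(\theta)\cdot U=\st{b,(\theta,U)},\qquad (x\cdot U)[\rho]=\rho_x\cdot U[\rho],\qquad \st{b,\theta}[\rho]=\st{b,\theta[\rho]}.
\]
The transitions are
\[
  \nxt\st{b,\rho}=Tk_\rho(\out b),\qquad\text{where}\quad k_\rho(x,c)=\rho_x\cdot(c_y(\rho))_{y\in\Delta_x}.
\]
They commute with substitution: $\nxt(q[\rho])=T(-[\rho])(\nxt q)$ for active $q$.

The \emph{opening} of a closure $V$ of type $\Delta\To s$ is the state $V^\circ=V\cdot\id_\Delta\in Q(\Gamma+\Delta)$. It satisfies $V^\circ[\theta,U]=V[\theta]\cdot U$. The maps $T(x\cdot U\mapsto(x,U^\circ))\run$ make $Q$ a coalgebra. We write $\bt q$ for the behaviour of $q$, and put $\bt V=\bt{V^\circ}$. Thus
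\begin{equation}\label{eq:bt}
  \out\bt q=T\bigl(x\cdot U\mapsto(x,\bt U)\bigr)(\run q).
\end{equation}
Later variants of $Q$ are made into coalgebras in the same way. By Lemma~\ref{lem:sim}, a family of simulations that fixes the head variables of final states and commutes with opening their arguments is a coalgebra morphism, and hence \emph{preserves behaviour}.

The state $\st{b,\id}$ has run $Tk_\id(\out b)$, and $\bar c^{\,\circ}=\st{c,\id}$. So $b\mapsto\st{b,\id}$ is a coalgebra morphism, and by finality,
\begin{equation}\label{eq:surj}
  \bt{\st{b,\id}}=b,\qquad \bt{\bar b}=b.
\end{equation}

Next, a \emph{nested closure} is a possibly infinite term whose operation symbols are themselves closures. It is a variable or has the form $W\{\theta\}$, where $W$ is a closure in some context $\Theta$ and $\theta$ is a $\Theta$-indexed tuple of nested closures. We admit only those nested closures that contain no infinite sequence of subterms $Z_i=x_i\{\theta_i\}$ in which $x_i$ is a variable and $Z_{i+1}$ is the $x_i$-component of $\theta_i$. There are two maps to closures, both fixing variables:
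\[
  \flat(W\{\theta\})=W[\flat\theta],\qquad\qquad \sharp(W\{\theta\})=\bt W(\sharp\theta).
\]
Our restriction ensures that the first equation determines each node of the result in finitely many steps.

\begin{lem}\label{lem:nest}
Every nested closure $Z$ satisfies $\bt{\flat Z}=\bt{\sharp Z}$. Moreover, $\bt{q[\flat\rho]}=\bt{\st{\bt q,\sharp\rho}}$ for every state $q$ and every tuple $\rho$ of nested closures.
\end{lem}
\begin{proof}
Consider the machine with final states $x\cdot Z$ and active states $q\{\rho\}$, where $Z$ and $\rho$ are tuples of nested closures and $q$ is a state of~$Q$. Put
\[
  W\{\theta\}\cdot Z=W^\circ\{\theta,Z\},\qquad \kappa_\rho(x\cdot U)=\rho_x\cdot(U_y\{\rho\})_y,
\]
\[
  \nxt(q\{\rho\})=\begin{cases}T(-\{\rho\})(\nxt q)&\text{if $q$ is active,}\\ \eta(\kappa_\rho\,q)&\text{if $q$ is final.}\end{cases}
\]
Extend $\flat$ and $\sharp$ to final states componentwise, and to active states by $\flat(q\{\rho\})=q[\flat\rho]$ and $\sharp(q\{\rho\})=\st{\bt q,\sharp\rho}$. Both maps commute with application, hence with opening. It suffices to show that both preserve behaviour.

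The map $\flat$ is a simulation, with transitions of the first kind exact and those of the second kind silent. Indeed, the successor of $(x\cdot U)\{\rho\}$ is again silent only if $\rho_x=x'\{\theta\}$ for a variable $x'$, and the next nested closure to be looked up is then $\theta_{x'}$. Our restriction therefore excludes infinite silent sequences.

For $\sharp$, apply Lemma~\ref{lem:group}, taking for $X_1$ the states $q\{\rho\}$ with $q$ active. By Lemma~\ref{lem:sim}, $\run_1(q\{\rho\})=T(-\{\rho\})(\run q)$. The grouped machine thus has transitions $\nxt'(q\{\rho\})=T\kappa_\rho(\run q)$. By~\eqref{eq:bt},
\[
  \nxt\st{\bt q,\sharp\rho}=Tk_{\sharp\rho}(\out\bt q)=T(\sharp\,\kappa_\rho)(\run q),
\]
so $\sharp$ is a simulation of the grouped machine in which every active state is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccc}]
Define composition componentwise by $b\circ f=\bt{b(\bar f)}$. Lemma~\ref{lem:nest}, applied to the tuple $(\rho_x\{\id\})_x$, gives
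\begin{equation}\label{eq:subst}
  \bt{V[\rho]}=\bt V\circ\bt\rho,\qquad \bt{q[\rho]}=\bt q\circ\bt\rho.
\end{equation}
By~\eqref{eq:surj}, the map $\bt-$ is surjective. Hence $\BB(\BBT)$ inherits the category laws from substitution, with identities $\bt\id$. Since $\bt x\circ f=f_x$, every context is the product of its types, and so disjoint unions are products.

For a variable $x$ of type $\Delta\To s$, let $\mathsf{app}=\bt{x^\circ}\in B(\{x\}+\Delta)$. By~\eqref{eq:subst},
\[
  \mathsf{app}\circ(\bt V,\bt U)=\bt{V\cdot U}.
\]
In particular, $b\mapsto\mathsf{app}\circ(b\times\id_\Delta)$ is the identity on $B(\Gamma;\Delta\To s)=B(\Gamma+\Delta)_s$. So $\Delta\To s$ is an exponential. Every object is a product of such exponentials, which proves Cartesian closure.

For $n=(x,c)$, equation~\eqref{eq:bt} gives $\hat n=\bt{x\cdot\bar c}=x(c)$. Finally, by~\eqref{eq:bt} and the fixpoint law, $\out(b\circ f)=\varphi^\star(\out b)$ for a map $\varphi$ that does not depend on~$b$. Taking $b=\hat n$ identifies $\varphi$ and proves~\eqref{eq:alg}.
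\end{proof}

\section{Recursion on B\"ohm Trees}\label{sec:rec}

For an $S$-sorted set $X$ we have $\Sigma B(X)=X$, so $\out$ identifies $B(X)$ with $TX$. By~\eqref{eq:alg}, composition of such trees is Kleisli composition.

\begin{thm}\label{thm:rec}
The category $\BB(\BBT)$ is a recursion category. Its first-order part at the sorts is $\BBT$, as a complete Elgot monad.
\end{thm}

We define fixpoints by infinite closures, which makes the Conway laws easy. Uniformity is harder, because its premise is an equation between behaviours and need not hold between closures. We therefore give a second description of fixpoints that mentions only B\"ohm trees.

Call $W\in\Cl(\Gamma+\Theta;\Theta)$ \emph{guarded} if none of its components is a variable. There is then a unique $W^\ddagger\in\Cl(\Gamma;\Theta)$ with $W^\ddagger=W[\id,W^\ddagger]$. For $f\colon\Gamma+\Theta\to\Theta$, put
\[
  f^\dagger=\bt{\bar f^{\,\ddagger}}.
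\]

\begin{lem}\label{lem:conway}
This operator satisfies the Conway laws.
\end{lem}
\begin{proof}
For guarded $W$, let $Z$ be the tuple of nested closures with $Z_y=W_y\{\id,Z\}$. Then $\flat Z=W^\ddagger$ and $\sharp Z=\overline{\bt W}^{\,\ddagger}$, so Lemma~\ref{lem:nest} gives $\bt{W^\ddagger}=\bt W^\dagger$. Guarded tuples are closed under substitution and under $\ddagger$. They satisfy the Conway laws, because in each law the two sides solve the same guarded system. Every morphism is represented by a guarded tuple, so the laws transfer by~\eqref{eq:subst}.
\end{proof}

For a finite list $\Lambda$ of contexts, let $\Gamma\Lambda$ be the result of adding its members to $\Gamma$ in turn. Given $f\colon\Gamma+\Theta\to\Theta$ and $b=b(z,u,l)\in B((\Gamma+\Theta)\Lambda)$, abbreviate
\[
  b[f]=b(z,f(z,u),l),\qquad b[f^\dagger]=b(z,f^\dagger z,l),
\]
and similarly for other substitutions that leave $z$ and $l$ unchanged.

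The \emph{unfolding machine} of $f$ at $\Lambda$ has the trees in $B((\Gamma+\Theta)\Lambda)$ as its active states. Its final states are the $(x,c)\in\Sigma B((\Gamma+\Theta)\Lambda)$ with $x\notin\Theta$. Its transitions are
\[
  \nxt b=Tj_f(\out b),\qquad j_f(n)=\begin{cases}n&\text{if $n$ is final,}\\ \hat n[f]&\text{otherwise.}\end{cases}
\]
Thus, whenever a recursion variable is called, \emph{all} occurrences of recursion variables are unfolded once. The runs of these machines make their active states into a coalgebra $P_f$, in which the states belonging to $\Lambda$ are assigned the context $\Gamma\Lambda$.

\begin{lem}\label{lem:unfold}
The behaviour of $b$ in $P_f$ is $b[f^\dagger]$.
\end{lem}
\begin{proof}
Modify $Q((\Gamma+\Theta)\Lambda)$ by making each final state $n$ with head variable in $\Theta$ active, with $\nxt n=\eta(n[\bar f])$. Assign to the states of this machine the context $\Gamma\Lambda$.

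The map $q\mapsto q[\bar f^{\,\ddagger}]$ is a simulation from the modified machine to $Q(\Gamma\Lambda)$. The old transitions are exact and the new ones are silent. No two new transitions are consecutive, since $\bar f$ is guarded. So the behaviour of $q$ in the modified machine is $\bt{q[\bar f^{\,\ddagger}]}=\bt q[f^\dagger]$.

Now apply Lemma~\ref{lem:group}, with $X_1$ the set of old active states. The grouped transition of $q$ performs the old run of $q$, and then replaces each result $n$ with head variable in $\Theta$ by $n[\bar f]$. By~\eqref{eq:bt} and~\eqref{eq:subst}, we obtain a simulation into the unfolding machine by sending active states $q$ to $\bt q$ and final states $x\cdot U$ to $(x,\bt U)$. In the latter case, $(x,\bt U)$ is also the immediate result of running $\bt{x\cdot U}$. Hence $q\mapsto\bt q$ is a coalgebra morphism from the modified machine to $P_f$. It is surjective, and the claim follows.
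\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
\emph{Uniformity.} Let $f\colon\Gamma+\Theta\to\Theta$ and $g\colon\Gamma+\Xi\to\Xi$. Let $h\colon\Gamma+\Theta\to\Xi$ be head-strict, with $h(z,f(z,u))=g(z,h(z,u))$. Each object $C_i$ in the definition of head-strictness is a product of types $\Delta\To s$. After uncurrying, we may therefore assume
\[
  h(z,u)_x=\lambda d.\,u_{\pi x}(k_x(z,u,d))\qquad(x\in\Xi),
\]
where $d$ ranges over $\Delta_x$ and $\pi x\in\Theta$. For $n=(x,c)\in\Sigma B((\Gamma+\Xi)\Lambda)$, define
\[
  \chi n=\begin{cases}(x,c[h])&\text{if }x\notin\Xi,\\ (\pi x,\,k_x(z,u,c[h]))&\text{if }x\in\Xi.\end{cases}
\]
Then $\hat n[h]=\widehat{\chi n}$, so $\out(b[h])=T\chi(\out b)$ by~\eqref{eq:alg}. The head variable of $\chi n$ is in $\Theta$ iff that of $n$ is in $\Xi$. Moreover, the premise gives
\[
  \hat n[g][h]=\hat n[h][f]=\widehat{\chi n}[f].
\]
Consequently, $b\mapsto b[h]$ and $\chi$ form a simulation from the unfolding machine of $g$ to that of $f$, with all active states exact. So $b\mapsto b[h]$ is a coalgebra morphism $P_g\to P_f$. By Lemma~\ref{lem:unfold}, $b[g^\dagger]=b[h][f^\dagger]$. Taking $b=\bt{x^\circ}$ for $x\in\Xi$ yields $g^\dagger z=h(z,f^\dagger z)$.

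\emph{The first-order part.} Regard $f\colon X\to T(Y+X)$ as a morphism $Y+X\to X$ of $\BB(\BBT)$. Its unfolding machine has active states $T(Y+X)$, final states $Y$, and $\nxt=T(\id+f)$. By uniformity in $\BBT$ along $f$, the map $\nxt^\dagger f$ is the iterate of $f$ in $\BBT$. By Lemma~\ref{lem:unfold} and the fixpoint law, it is also the fixpoint of $f$ in $\BB(\BBT)$.
\end{proof}

\section{A Universal Characterization of B\"ohm Trees}\label{sec:free}

Let $\mathcal T$ be either the class of well-founded types or the class of all types. Let $\BB_{\mathcal T}(\BBT)$ be the full subcategory on the contexts over $\mathcal T$, which is again a recursion category. In this section all types are from $\mathcal T$.

An \emph{interpretation} in a recursion category $\BD$ consists of objects $R_s$ and $\sem A$, together with isomorphisms
\[
  \sem{\Delta\To s}\cong(\sem\Delta\To R_s),\qquad\text{where}\quad\sem\Delta=\prod_{y\in\Delta}\sem{A_y}.
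\]
We suppress these isomorphisms in the notation. Following Freyd~\cite{Freyd90} and Pitts~\cite{Pitts96}, we call an interpretation \emph{minimal} if, on every set of types closed under subtrees, the functional
\[
  J(e)_A=\lambda v.\,\lambda d.\,v\bigl((e_{A_y}d_y)_y\bigr)\qquad\text{on}\quad\prod_A(\sem A\To\sem A)
\]
satisfies $\mu J=(\id)_A$. For well-founded types this is no restriction: every family $R$ extends to an interpretation, and by induction on types the identity is the only fixpoint of~$J$.

\begin{thm}\label{thm:free}
Let $\BD$ be a recursion category with a minimal interpretation, and let $\sigma\colon\BBT\to\mathbb K_R$ be a morphism of complete Elgot monads. There is a unique functor $\BB_{\mathcal T}(\BBT)\to\BD$ that sends $\Gamma$ to $\sem\Gamma$, preserves projections, application and fixpoints, and agrees with $\sigma$ on the first-order part. The interpretation of each type by itself in $\BB_{\mathcal T}(\BBT)$ is minimal.
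\end{thm}

We interpret B\"ohm trees by solving a system with one unknown for each tree. The difficulty is to show that this respects composition and fixpoints. That will follow from an adequacy theorem for arbitrary systems of higher-order recursive definitions.

For $t\in TX$, write $t\rhd(x\mapsto e_x)$ for $\sigma(t)$ applied to the tuple $(e_x)_{x\in X}$. For a family $P$, let $D^P$ be the product with one factor $\sem\Gamma\To R_s$ for each $p\in P(\Gamma)_s$. If $P$ is a coalgebra, define $E_P\colon D^P\to D^P$ by
\[
  E_P(w)_p=\lambda\gamma.\,\out p\rhd(n\mapsto n^w\gamma),\qquad
  (x,c)^w\gamma=\gamma_x\bigl((\lambda d.\,w_{c_y}(\gamma,d))_y\bigr).
\]
Put $\sem b=(\mu E_B)_b$, and extend this to all morphisms by currying and tupling. Reindexing along a coalgebra morphism commutes with the functionals $E$. By uniformity,
\begin{equation}\label{eq:flat}
  (\mu E_P)_p=\sem b\qquad\text{whenever $p$ has behaviour $b$.}
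\end{equation}

Given any family $P$ of \emph{symbols}, define closures and states over $P$ as we did over $B$, but using \emph{well-founded} terms only. A state is \emph{long} if it is active, or has the form $x\cdot U$ where no component of $U$ is a variable. Long states are closed under substitution, and the opened arguments of a long final state are active.

A \emph{scheme} is a family $P$ that assigns to each $p\in P(\Theta)$ a \emph{body} $\beta p\in T(Q_P(\Theta))$ of the same sort, where $Q_P(\Theta)$ is the set of long states. Its operational semantics is the machine $Q_P$ with
\[
  \nxt\st{p,\rho}=T(-[\rho])(\beta p),
\]
whose behaviours we again denote by $\bt q$. Its denotational semantics, relative to $w\colon D^P$, is
\[
\begin{aligned}
  \sem x_w\gamma&=\gamma_x,& \sem{p(\theta)}_w\gamma&=\lambda d.\,w_p(\sem\theta_w\gamma,d),\\
  \sem{x\cdot U}_w\gamma&=\gamma_x(\sem U_w\gamma),\qquad& \sem{\st{p,\rho}}_w\gamma&=w_p(\sem\rho_w\gamma).
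\end{aligned}
\]
Structural induction gives $\sem{q[\rho]}_w\gamma=\sem q_w(\sem\rho_w\gamma)$. The scheme defines the functional
\[
  F(w)_p=\lambda\gamma.\,\beta p\rhd(r\mapsto\sem r_w\gamma).
\]

\begin{thm}[Adequacy]\label{thm:adequacy}
For every scheme and every long state $q$,
\[
  \sem q_{\mu F}=\sem{\bt q}.
\]
In particular, if the context of $q$ is an $S$-sorted set, then $\sem q_{\mu F}=\sigma(\run q)$.
\end{thm}

The proof uses \emph{labelled} symbols $p^m$, where $m\in\Nat$ is the number of unfoldings available to~$p$. Write $r^m$ for the result of giving all symbols in $r$ the label $m$. The \emph{successors} of a labelled state are as follows:
\begin{itemize}
\item those of $x\cdot U$ are the states $U_y^\circ$;
\item those of $\st{p^{m+1},\rho}$ are the states $r^m[\rho]$, for all unlabelled long states $r$ in the context of~$p$;
\item $\st{p^0,\rho}$ has none.
\end{itemize}
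A state is \emph{good} if no infinite sequence of successors starts from it.

\begin{lem}\label{lem:good}
Every long labelled state is good.
\end{lem}
\begin{proof}
We use a computability argument indexed by natural numbers, since types need not be well-founded. Let $\Red_0$ contain all labelled closures. Let $V\in\Red_{k+1}$ iff $V[\iota]\cdot U$ is good for every substitution $\iota$ of variables for variables and every tuple $U$ with components in $\Red_k$. Each $\Red_k$ is closed under such substitutions. The passage from $\Red_k$ to $\Red_{k+1}$ reverses inclusions, so
\[
  \Red_1\subseteq\Red_3\subseteq\cdots\subseteq\Red_2\subseteq\Red_0.
\]

\emph{Variables lie in every $\Red_{2k}$.} Suppose this holds for $k$, and let $U$ have components in $\Red_{2k+1}$. Then each $U_y^\circ=U_y\cdot\id$ is good, and hence so is $x\cdot U$. Thus $x\in\Red_{2k+2}$.

\emph{If $\rho$ has components in $\Red_{2m}$, then $\st{p^m,\rho}$ is good.} Note that this claim implies
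\begin{equation}\label{eq:red}
  p^m(\theta)\in\Red_{2m+1}\quad\text{whenever $\theta$ has components in $\Red_{2m}$.}
\end{equation}
The claim is trivial for $m=0$. Assume it for $m$, and let $\rho$ have components in $\Red_{2m+2}\subseteq\Red_{2m}$. By~\eqref{eq:red} and structural induction, $V^m[\rho]\in\Red_{2m}$ for every unlabelled closure $V$, and $V^m[\rho]\in\Red_{2m+1}$ unless $V$ is a variable. Consider a successor $r^m[\rho]$ of $\st{p^{m+1},\rho}$. If $r$ is active, the successor is good by the inductive hypothesis. If $r=x\cdot U$, it equals $\rho_x\cdot U^m[\rho]$. This state is good because $\rho_x\in\Red_{2m+2}$ and, as $r$ is long, the arguments lie in $\Red_{2m+1}$.

By~\eqref{eq:red} and structural induction, every labelled closure lies in all $\Red_{2k}$. So all active states are good, and hence all long states are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
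Let $L$ be the family of long labelled states, and let $L_0$ consist of those of the form $\st{p^0,\rho}$. Let $q^+$ arise from $q$ by increasing \emph{all} labels by one. Make $L$ a machine by
\[
  \nxt q=\eta(q^+)\quad(q\in L_0),\qquad\qquad \nxt\st{p^{m+1},\rho}=T(r\mapsto r^m[\rho])(\beta p).
\]
Erasure of labels, written $q\mapsto|q|$, is a simulation $L\to Q_P$. Its silent states are those in $L_0$, and no two of these are consecutive. Define $G\colon D^L\times D^L\to D^L$ by
\[
  G(v,v')_q=\begin{cases}\lambda\gamma.\,(x,U^\circ)^v\gamma&\text{if }q=x\cdot U,\\
  \lambda\gamma.\,\nxt q\rhd(r\mapsto v'_r\gamma)&\text{if $q$ is active.}\end{cases}
\]
We compute $v^*=\mu v.\,G(v,v)$ in two ways.

\emph{First computation.} Fix $\Gamma$ and a parameter $\gamma\colon\sem\Gamma$. The head-strict map $v'\mapsto(v'_q\gamma)_{q\in L(\Gamma)}$ transforms $G(v,-)$ into the first-order system $\sigma\step$, in which the parameter belonging to a final state $x\cdot U$ is $(x,U^\circ)^v\gamma$. By uniformity,~\eqref{eq:step}, and preservation of iteration by $\sigma$,
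\[
  (\mu v'.\,G(v,v'))_q\,\gamma=\run q\rhd\bigl(x\cdot U\mapsto(x,U^\circ)^v\gamma\bigr)=E_L(v)_q\,\gamma.
\]
By codiagonal, $v^*=\mu E_L$. Since erasure preserves behaviour,~\eqref{eq:flat} gives
\begin{equation}\label{eq:first}
  v^*_q=\sem{\bt{\,|q|\,}}.
\end{equation}

\emph{Second computation.} For $a\colon D^{L_0}$, let $G'(a,v)_q$ be $a_q$ if $q\in L_0$, and $G(v,v)_q$ otherwise. This component depends on $v$ only at successors of $q$. By Lemma~\ref{lem:good} and well-founded induction,
\[
  \sol(a)=\mu v.\,G'(a,v)
\]
is therefore the \emph{only} solution of $v=G'(a,v)$, also in the presence of parameters. Define $\sh\colon D^L\to D^{L_0}$ by $\sh(v)_q=v_{q^+}$. Then $G(v,v)=G'(\sh v,v)$, and codiagonal and dinaturality give
\begin{equation}\label{eq:roll}
  v^*=\mu(\sol\circ\sh)=\sol(\mu(\sh\circ\sol)).
\end{equation}

Extend $\sem-_w$ to labelled states by interpreting $p^m$ as $F^m(w)_p$. Put
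\[
  I(w)=(\sem q_w)_{q\in L},\qquad H(w)=(\sem q_w)_{q\in L_0}.
\]
The component of $H$ at $\st{p^0,\rho}$ is $\lambda\gamma.\,w_p(\sem\rho_w\gamma)$, so \emph{$H$ is head-strict}. We claim that $I(w)=G'(H(w),I(w))$. On $L_0$ and on final states this holds by definition. For the remaining states,
\begin{align*}
  \sem{\st{p^{m+1},\rho}}_w\gamma&=F(F^m(w))_p(\sem\rho_w\gamma)\\
  &=\beta p\rhd\bigl(r\mapsto\sem r_{F^m(w)}(\sem\rho_w\gamma)\bigr)\\
  &=\beta p\rhd\bigl(r\mapsto\sem{r^m[\rho]}_w\gamma\bigr),
\end{align*}
as required. By uniqueness, $I=\sol\circ H$. Since $\sem{q^+}_w=\sem q_{F(w)}$, we obtain
\[
  (\sh\circ\sol)\circ H=\sh\circ I=H\circ F.
\]
Uniformity gives $\mu(\sh\circ\sol)=H(\mu F)$, so $v^*=I(\mu F)$ by~\eqref{eq:roll}. As $F^m(\mu F)=\mu F$, this says that $v^*_q=\sem{\,|q|\,}_{\mu F}$. Comparison with~\eqref{eq:first} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
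\emph{Projections.} The pairs $(\Gamma,x)$ with $x\in\Gamma$ form a coalgebra $P_0$, in which $(\Gamma,x)$ stands for the state $x^\circ\in Q(\Gamma+\Delta_x)$ and has the arguments $(\Gamma+\Delta_x,y)$ for $y\in\Delta_x$. The map
\[
  H_0(e)_{(\Gamma,x)}=\lambda(\gamma,d).\,e_{A_x}\,\gamma_x\,d
\]
is head-strict and satisfies $H_0\circ J=E_{P_0}\circ H_0$. By uniformity,
\begin{equation}\label{eq:min}
  \mu E_{P_0}=H_0(\mu J).
\end{equation}
By minimality and~\eqref{eq:flat}, $\sem{\bt x}$ is the projection to $x$. In particular, $\sem-$ preserves identities and application. The fixpoint law for $E_B$ shows that $\sem t=\sigma(t)$ for $t\in TX$.

\emph{Composition.} Make $B$ a scheme by $\beta b=Tk_\id(\out b)$. Its functional is $E_B$, and its machine is a submachine of $Q$. Theorem~\ref{thm:adequacy}, applied to the active state $b(\bar f)^\circ$, gives $\sem b\circ\sem f=\sem{b\circ f}$.

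\emph{Fixpoints.} Let $f\colon\Gamma+\Theta\to\Theta$. Extend the scheme $B$ by a symbol $u_y$ in context $\Gamma+\Delta_y$ for each $y\in\Theta$, with body
\[
  \beta u_y=\eta\,\st{f_y,\ (\id_\Gamma,\,u(\id_\Gamma),\,\id_{\Delta_y})}.
\]
By the Beki\'c identity and~\eqref{eq:abs}, the $u$-part of $\mu F$ is, up to currying,
\[
  \mu u.\,\lambda\gamma.\,\sem f(\gamma,u\,\gamma)=\sem f^\dagger.
\]
The states in which every closure with root $u_y$ has arity $\Gamma$ form a submachine, which is closed under opening arguments. Map it to $Q$ by replacing, throughout, each closure $u_y(\theta)$ by $\bar f^{\,\ddagger}_y[\theta]$ and each state $\st{u_y,(\theta,U)}$ by $\bar f^{\,\ddagger}_y[\theta]\cdot U$. This is a simulation. Its silent states are those headed by some $u_y$, and no two of these are consecutive. Hence $\bt{\st{u_y,\id}}=f^\dagger_y$, and Theorem~\ref{thm:adequacy} gives $\sem f^\dagger=\sem{f^\dagger}$.

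\emph{Minimality and uniqueness.} Take $\BD=\BB_{\mathcal T}(\BBT)$, interpret each type by itself, and let $\sigma$ be the identity. By~\eqref{eq:alg}, a fixpoint of $E_P$ is then the same thing as a coalgebra morphism $P\to B$. It is therefore unique. For $P=P_0$, equation~\eqref{eq:min} now gives $H_0(\mu J)=H_0((\id)_A)$. Its components at one-variable contexts show that $\mu J=(\id)_A$, so this interpretation is minimal. For $P=B$, we obtain $b=(\mu E_B)_b$. The functional $E_B$ is built from products, exponentials $\Delta\To s$, and first-order morphisms. Any functor as in the statement therefore maps it to the functional $E_B$ of the target category, and hence maps $b$ to $\sem b$.
\end{proof}

\section{Completeness and Conservativity}\label{sec:cons}

The \emph{$\lambda Y$-calculus} is the simply typed $\lambda$-calculus over one base type, with a fixpoint combinator at every type. Terms may have free variables of any type.

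\begin{cor}[Completeness]\label{cor:complete}
For $\lambda Y$-terms $M$ and $N$ with the same context and type, the following are equivalent.
\begin{enumerate}
\item $M=N$ holds in all recursion categories.
\item $M=N$ holds in all continuous models.
\item $M$ and $N$ have the same $\eta$-long B\"ohm tree.
\end{enumerate}
\end{cor}
\begin{proof}
The implication (1)$\Rightarrow$(2) is Example~\ref{ex:cont}.

Let $\mathbb L$ be the monad $(-)+1$ on $\Set$. The $\mathbb L$-B\"ohm trees are the ordinary $\eta$-long B\"ohm trees, which we order by pruning. Each proper node of $\bt q$ is produced by finitely many transitions, and these inspect finitely many nodes of finitely many symbols in~$q$. So composition is continuous and $f^\dagger=\bigsqcup_n f^n(\bot)$. Thus $\BB(\mathbb L)$ is a continuous model, namely the usual B\"ohm tree model~\cite{Curien98,HO00}. A term denotes the supremum of the normal forms of its finite unfoldings, which is its B\"ohm tree. This proves (2)$\Rightarrow$(3).

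Finally, $\mathbb L$ is the initial complete Elgot monad on $\Set$~\cite[Theorem~8.10]{GRSJ18}. By Theorem~\ref{thm:free} for well-founded types, the semantics in any recursion category factors through that in $\BB(\mathbb L)$. This proves (3)$\Rightarrow$(1).
\end{proof}

Theorem~\ref{thm:rec} has the following call-by-value form. A \emph{uniform fixpoint operator} for a strong monad $\widehat{\BBT}$, in the sense of Simpson and Plotkin~\cite{SP00}, selects a fixpoint of every endomorphism of an object $\widehat TA$, uniformly for Kleisli liftings. These are the operators axiomatized by Hasegawa and Kakutani~\cite{HK02}.

\begin{cor}[Call-by-value recursion]\label{cor:cbv}
Let $\BBT$ be a ranked complete Elgot monad on $\Set$. There is a full embedding of\/ $\Set$, preserving finite products and all coproducts, into a Cartesian closed category with coproducts that carries a strong monad $\widehat{\BBT}$ with a uniform fixpoint operator. On sets, the Kleisli category of\/ $\widehat{\BBT}$ and the induced iteration are those of\/ $\BBT$.
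\end{cor}
\begin{proof}
Take the category of set-indexed families of objects of $\BB(\BBT)$, which is Cartesian closed and has coproducts~\cite{AM97}. Embed sets as families of terminal objects. Let $R$ be the one-element family consisting of the base type, and put $\widehat TA=(A\To R)\To R$.

Every object $A\To R$ is a one-element family, and so inherits the fixpoint operator of $\BB(\BBT)$. This applies in particular to $\widehat TA$ and to $A\To\widehat TB$. A Kleisli lifting $h^\star(m)=\lambda k.\,m(\lambda a.\,h\,a\,k)$ is head-strict, which gives uniformity. For sets $X$ and $Y$, the morphisms $X\to\widehat TY$ are the morphisms $R^Y\to R^X$ of $\BB(\BBT)$. The last claim thus follows from Theorem~\ref{thm:rec}.
\end{proof}

\begin{rem}\label{rem:base}
Let $\BBT$ be a ranked complete Elgot monad on a locally presentable category $\mathbf C$, and let $S$ be a set of objects. Then $X\mapsto\bigl(\mathbf C(s,T(\coprod_{x\in X}s_x))\bigr)_{s\in S}$ is a ranked complete Elgot monad on $\Set^S$. Its Kleisli category is that of $\BBT$, restricted to coproducts of objects from~$S$. The dual of this category therefore embeds fully into a recursion category, with iteration preserved. This embedding does not take a strength on $\BBT$ into account.
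\end{rem}

We now show that the hypotheses are needed. First, completeness requires infinite products. With finite products only, the laws of Definition~\ref{def:rec} form a finitary proof system, whose consequences are recursively enumerable. But $\eta$-long B\"ohm tree equality for $\lambda Y$ is $\Pi^0_1$-complete~\cite{XS26}.

Second, conservativity requires infinite systems of equations. Recall that a \emph{finitary} Elgot monad has iteration, and satisfies its laws, for finite sets of unknowns only~\cite{AMV10}.

\begin{prop}\label{prop:fin}
There is a finitary Elgot monad on $\Set^2$ whose Lawvere theory has no faithful functor, preserving finite products and fixpoints, into any Cartesian closed category satisfying the laws of Definition~\ref{def:rec} for finite products.
\end{prop}
\begin{proof}
Call the sorts $d$ and $o$. Let $(TX)_d$ consist of $\bot$ and the expressions $g^nx$ for $x\in X_d$, with $g\bot=\bot$. Let $G_X$ be the free group on a letter $p$ and letters $t_x$ for $x\in X_d$. Put $t(g^nx)=p^{-n}t_xp^n$ and $t(\bot)=1$, so that always $t(gv)=p^{-1}t(v)p$. Write $w\sim w'$ if $w^m=w'^n$ for some $m,n\ge1$, and let
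\[
  (TX)_o=G_X\times X_o\;+\;G_X/{\sim}.
\]
The group $G_X$ acts by left multiplication on the first summand and by conjugation on the second. A map $f\colon X\to TY$ determines a homomorphism $\varphi\colon G_X\to G_Y$ by $p\mapsto p$ and $t_x\mapsto t(fx)$. Define
\[
  f^\star(g^nx)=g^n(fx),\qquad f^\star(w,y)=\varphi(w)\cdot fy,\qquad f^\star[w]=[\varphi(w)].
\]
The monad laws follow from $\varphi(t(v))=t(f^\star v)$.

To solve a finite system, first solve the equations of sort $d$, assigning $\bot$ to unknowns that lead to a cycle, and substitute the results into the group elements. For an unknown of sort $o$, follow the chain of equations and multiply the coefficients. If the chain exits, apply the product to the exit value. If it enters a cycle with product $w'$ after a prefix with product $w$, return $[ww'w^{-1}]$. This value is unchanged by lengthening the prefix or repeating the cycle, so it depends only on the sequence of coefficients. Fixpoint, naturality and uniformity follow. The codiagonal law only regroups this sequence in an ultimately periodic way, so it holds as well.

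Now consider the operations $a(x,y)=t_x\cdot y$ and $b(x,y)=t_x^{-1}p\cdot y$. They satisfy
\[
  a(x,b(x,y))=p\cdot y=b(x,a(gx,y)).
\]
In a Cartesian closed extension, put $\Phi(u)=\lambda x.\,a(x,u\,x)$ and $\Psi(u)=\lambda x.\,b(x,u(gx))$. Both $\Phi\Psi$ and $\Psi\Phi$ equal $u\mapsto\lambda x.\,p\cdot u(gx)$. By uniformity along $y\mapsto\lambda x.\,y$, their fixpoint is $\lambda x.\,[p]$. Dinaturality says that $\mu(\Phi\Psi)=\Phi(\mu(\Psi\Phi))$, so the extension identifies $[p]$ with $[t_xpt_x^{-1}]$. These elements are distinct because $G_X$ is free.
\end{proof}

Third, uniformity cannot be strengthened to Plotkin's axiom, where $\bot$ is read as $\mu u.\,u$.

\begin{prop}\label{prop:plotkin}
There is a ranked complete Elgot monad on $\Set$ that does not embed into the first-order part of any recursion category satisfying Plotkin's axiom.
\end{prop}
\begin{proof}
Let $TX=\Nat^2\times X+\{\bot\}+(\Nat\cup\{\infty\})$. The additive monoid $\Nat^2$ acts on the first summand by addition, and on the others by $(i,j)\cdot\bot=\bot$ and $(i,j)\cdot k=j+k$. This defines a monad. Iteration follows the chain of equations. An infinite chain with coefficients $(i_n,j_n)$ has the value $\bot$ if $\sum i_n$ is finite, and $\sum j_n$ otherwise. This value is compatible with splitting off the first coefficient and with regrouping into finite blocks, which gives the Elgot laws.

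The operations $a(y)=(1,0)\cdot y$ and $h(y)=(0,1)\cdot y$ commute, and $h(\bot)=\bot$. Plotkin's axiom would give $h(\mu a)=\mu a$, but $\mu a=0$ and $h(\mu a)=1$.
\end{proof}

\section{Related Work}\label{sec:related}

Our starting point is~\cite{GRSJ18}. We take from there the notion of complete Elgot monad, the use of final coalgebras, and the idea of removing unguarded calls by iteration in the base monad. That idea reappears in the first computation in the proof of Theorem~\ref{thm:adequacy}. The results of~\cite{GRSJ18} are more general than ours in the choice of base category, but concern first-order operations only.

First-order completeness is due to Bloom and \'Esik~\cite{BE93}; see Simpson and Plotkin~\cite{SP00} for the categorical form. Bloom and \'Esik~\cite{BE96} study Conway operators on Cartesian closed categories, including the abstraction law, and obtain normal forms. Filinski~\cite{Filinski94} derives recursion from iteration in the presence of first-class continuations. Hasegawa and Kakutani~\cite{HK02} axiomatize this correspondence, and prove their axioms complete for the class of models with a uniform fixpoint operator. These works start from a higher-order language or model. We construct such a model from first-order data, and prove completeness for continuous models and B\"ohm trees.

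Recursion by handling calls is familiar from McBride~\cite{McBride15} and from interaction trees~\cite{Xia20}. The composition of B\"ohm trees by abstract machines is studied by Curien~\cite{Curien98}, and is closely related to innocent strategies~\cite{HO00}. The nearest effectful notion is the normal form bisimilarity of Dal Lago and Gavazzo~\cite{DG19}, which assumes a continuous monad. Ad\'amek, Milius and Velebil~\cite{AMV11} solve guarded higher-order schemes in infinite $\lambda$-terms, and interpret schemes in cpos. Guarded approaches to higher-order semantics~\cite{FTB24,GPTUV26} avoid orders by recording computation steps.

Adequacy for algebraic effects is due to Plotkin and Power~\cite{PP01} in a cpo-enriched setting, and Devesas Campos and Levy~\cite{DL18} derive adequacy from axioms that include rational continuity. Theorem~\ref{thm:adequacy} uses no continuity principle. Its labels adapt the technique of Hyland and Wadsworth~\cite{Wadsworth76}. Lemma~\ref{lem:good} is a Tait-style variant of the finiteness theorems for interaction of Coquand~\cite{Coquand95} and of Clairambault and Harmer~\cite{CH10}. The examples in Propositions~\ref{prop:fin} and~\ref{prop:plotkin} are modelled on Wilke algebras~\cite{Wilke93} and $\omega$-semigroups.

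\section{Conclusions and Future Work}\label{sec:concl}

We have shown that
\begin{itemize}
\item every ranked complete Elgot monad on many-sorted sets is the first-order part of a model of recursion at all higher and recursive types (Theorem~\ref{thm:rec});
\item effectful B\"ohm trees form the free such model (Theorem~\ref{thm:free});
\item in the presence of small products, the Conway laws and head-strict uniformity imply adequacy and are complete (Theorem~\ref{thm:adequacy}, Corollary~\ref{cor:complete}).
\end{itemize}

We leave two questions open. The first is whether the construction can be carried out for strong monads over a general distributive category, in a way that preserves the strength. The second concerns uniformity. Our proof of adequacy uses maps $u\mapsto\lambda b.\,u(k(u,b))$ in which $k$ depends on~$u$. We have not determined whether completeness survives when uniformity is restricted to maps in which it does not.

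\begin{thebibliography}{99}

\bibitem{AM97} S.~Abramsky and G.~McCusker. Call-by-value games. In \emph{CSL 1997}, LNCS 1414, 1998.

\bibitem{AMV10} J.~Ad\'amek, S.~Milius and J.~Velebil. Equational properties of iterative monads. \emph{Inf.\ Comput.} 208, 2010.

\bibitem{AMV11} J.~Ad\'amek, S.~Milius and J.~Velebil. Semantics of higher-order recursion schemes. \emph{Log.\ Methods Comput.\ Sci.} 7(1), 2011.

\bibitem{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem{BE93} S.~Bloom and Z.~\'Esik. \emph{Iteration Theories}. Springer, 1993.

\bibitem{BE96} S.~Bloom and Z.~\'Esik. Fixed-point operations on ccc's. Part~I. \emph{Theoret.\ Comput.\ Sci.} 155:1--38, 1996.

\bibitem{CH10} P.~Clairambault and R.~Harmer. Totality in arena games. \emph{Ann.\ Pure Appl.\ Logic} 161, 2010.

\bibitem{Coquand95} T.~Coquand. A semantics of evidence for classical arithmetic. \emph{J.\ Symb.\ Log.} 60, 1995.

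\bibitem{Curien98} P.-L.~Curien. Abstract B\"ohm trees. \emph{Math.\ Struct.\ Comput.\ Sci.} 8, 1998.

\bibitem{DG19} U.~Dal Lago and F.~Gavazzo. Effectful normal form bisimulation. In \emph{ESOP}, 2019.

\bibitem{DL18} M.~Devesas Campos and P.~B.~Levy. A syntactic view of computational adequacy. In \emph{FoSSaCS}, 2018.

\bibitem{Filinski94} A.~Filinski. Recursion from iteration. \emph{Lisp Symb.\ Comput.} 7:11--38, 1994.

\bibitem{Freyd90} P.~Freyd. Recursive types reduced to inductive types. In \emph{LICS}, 1990.

\bibitem{FTB24} D.~Frumin, A.~Timany and L.~Birkedal. Modular denotational semantics for effects with guarded interaction trees. In \emph{POPL}, 2024.

\bibitem{GPTUV26} S.~Goncharov, M.~Peressotti, S.~Tsampas, H.~Urbat and S.~Volpe. Towards a higher-order bialgebraic denotational semantics. arXiv:2602.18295, 2026.

\bibitem{GRSJ18} S.~Goncharov, C.~Rauch, L.~Schr\"oder and J.~Jakob. Unguarded recursion on coinductive resumptions. \emph{Log.\ Methods Comput.\ Sci.} 14(3:10), 2018. arXiv:1405.0854.

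\bibitem{HK02} M.~Hasegawa and Y.~Kakutani. Axioms for recursion in call-by-value. \emph{Higher-Order Symb.\ Comput.} 15:235--264, 2002.

\bibitem{HO00} J.~M.~E.~Hyland and C.-H.~L.~Ong. On full abstraction for PCF: I, II, and III. \emph{Inf.\ Comput.} 163, 2000.

\bibitem{McBride15} C.~McBride. Turing-completeness totally free. In \emph{MPC}, 2015.

\bibitem{Pitts96} A.~Pitts. Relational properties of domains. \emph{Inf.\ Comput.} 127, 1996.

\bibitem{PP01} G.~Plotkin and J.~Power. Adequacy for algebraic effects. In \emph{FoSSaCS}, 2001.

\bibitem{SP00} A.~Simpson and G.~Plotkin. Complete axioms for categorical fixed-point operators. In \emph{LICS}, 2000.

\bibitem{Wadsworth76} C.~Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM J.\ Comput.} 5, 1976.

\bibitem{Wilke93} T.~Wilke. An algebraic theory for regular languages of finite and infinite words. \emph{Int.\ J.\ Algebra Comput.} 3, 1993.

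\bibitem{Xia20} L.~Xia, Y.~Zakowski, P.~He, C.-K.~Hur, G.~Malecha, B.~Pierce and S.~Zdancewic. Interaction trees: representing recursive and impure programs in Coq. In \emph{POPL}, 2020.

\bibitem{XS26} M.~Xiao and Y.~Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
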